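# Metastability of finite Markov chains without induction on scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltrán and Landim proved that a sequence of reversible Markov chains on a finite set, with comparable jump rates, has a hierarchy of metastable time scales, on each of which it reduces to a Markov chain among wells. We give a short, self-contained proof that does not use reversibility. The wells at any time scale are the closed classes of an explicit preorder, defined by the invariant measure and the commute time. Metastability can therefore be checked at each scale directly, with no estimate carried from one scale to the next.

## 1. Statements

Let $E$ be a finite set with $|E|\ge2$. For each $N$, let $\eta$ be an irreducible continuous-time Markov chain on $E$, with jump rates $R(x,y)$ and invariant probability $\mu$. We suppress the index $N$, and limits are taken as $N\to\infty$. We write $a\prec b$ if $a/b\to0$, $a\preceq b$ if $a/b$ is bounded, and $a\approx b$ if $a\preceq b\preceq a$. Our only hypothesis is the following.

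**(H)** The rates are bounded in $N$, and each is either zero for all $N$ or positive for all $N$. Every *monomial*, meaning a product of integer powers of the nonzero rates, has a limit in $[0,\infty]$.

Beltrán and Landim [1] assume reversibility, and that each rate is asymptotic to a positive multiple of one of the sequences $\lambda(\mathfrak n)\prec\dots\prec\lambda(0)=1$. They also assume that all products of integer powers of these sequences have limits in $[0,\infty]$. These assumptions imply (H).

Let $T_A$ be the hitting time of $A$. The *trace* $\eta^F$ on a nonempty set $F\subset E$ is obtained by deleting the time that $\eta$ spends outside $F$. By the strong Markov property, it is an irreducible Markov chain with rates
$$
R^F(x,y)=\sum_{z\ne x}R(x,z)\,\mathbf P_z[\eta_{T_F}=y],\qquad x\neq y\in F. \tag{1}
$$
By the ergodic theorem, the restriction of $\mu$ to $F$ is invariant for $\eta^F$. For disjoint $A,B\subset F$, put
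$$
\Phi^F(A,B)=\sum_{x\in A,\;y\in B}\mu(x)R^F(x,y).
$$
Invariance gives $\Phi^F(A,F\setminus A)=\Phi^F(F\setminus A,A)$. This number is the usual capacity $\operatorname{cap}(A,F\setminus A)$.

Consider a partition $W_1,\dots,W_\nu,\Delta$ of $E$ that does not depend on $N$, where $\Delta$ may be empty. Put $F=\bigcup_iW_i$, and let $\Psi=i$ on $W_i$. We call the partition *metastable at scale $\theta$*, with *wells* $W_i$, if it has the following properties, numbered as in [1].

- **(P3)** $\mu(x)\approx\mu(W_i)$ for all $x\in W_i$.
- **(P4)** For $i\ne j$, the limit $r(i,j)=\lim\theta\,\Phi^F(W_i,W_j)/\mu(W_i)$ exists and is finite.
- **(P5)** $\mathbf P_y[T_x>\delta\theta]\to0$ for all $x,y$ in the same well and all $\delta>0$.
- **(P6)** Under $\mathbf P_x$, $x\in W_i$, the process $\Psi(\eta^F_{t\theta})$ converges in law, in the Skorokhod topology, to the Markov chain with rates $r$ started at $i$.
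- **(P7)** $\max_{x\in E}\mathbf E_x\int_0^t\mathbf 1\{\eta_{s\theta}\in\Delta\}\,ds\to0$ for all $t>0$.

**Theorem 1** ([1, Theorem 2.1]; [2] without reversibility). *Assume (H). There are $M\ge1$, sequences $1\prec\theta(1)\prec\dots\prec\theta(M)$, and for each $k$ a partition $W^k_1,\dots,W^k_{\nu(k)},\Delta_k$ that is metastable at scale $\theta(k)$, such that for $k\ge2$:*

- **(P1)** $1<\nu(k)<\nu(k-1)$.
- **(P2)** *Each well of level $k$ is a union of wells of level $k-1$.*

Read literally, this statement allows a hierarchy that skips scales or in which nothing moves. The construction in [1] gives more (see Remark 2.2 there and the comments after it), and we prove the stronger form.

Write $r_k$ for the limit rates at level $k$. At level $0$, let the wells be the singletons and let $r_0=\lim R$. If $r_0$ has a single recurrent class, the theorem holds with $M=\nu(1)=1$.

**Theorem 1, continued.** *If $r_0$ has at least two recurrent classes, the hierarchy can be chosen with these further properties.*

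- **(Q1)** *For $1\le k\le M$ we have $r_k\ne0$, and the wells of level $k$ are the sets $\bigcup_{i\in K}W_i^{k-1}$, where $K$ runs over the recurrent classes of $r_{k-1}$. The chain $r_M$ has a single recurrent class.*
- **(Q2)** *At level $k\geq 1$, let $d_i=\mu(W_i)/\operatorname{cap}(W_i,F\setminus W_i)$. Then $\theta(k)=\min_id_i$, and*
$$
r_k(i,j)=\lim\frac{\theta(k)}{d_i}\,\mathbf P_x[T_{W_j}=T_{F\setminus W_i}],\qquad x\in W_i .
$$
*Moreover, $r_k(i,j)=0$ if $\mu(W_j)\prec\mu(W_i)$.*

These properties determine the hierarchy, so it is exactly the one in [1].

We deduce Theorem 1 from a direct description of the wells. Define
$$
D(x,y)=\mathbf E_xT_y+\mathbf E_yT_x,\qquad \tau(x,y)=\mu(x)D(x,y).
$$
Call a positive sequence $\theta$ a *time scale* if $\tau(x,y)/\theta$ has a limit in $[0,\infty]$ for all $x,y$. For a time scale $\theta$, write
$$
\boxed{\;x\rightsquigarrow y\quad\text{if}\quad\mu(x)\preceq\mu(y)\ \text{ and }\ \tau(x,y)\prec\theta.\;} \tag{2}
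$$
By the strong Markov property, the commute time $D$ satisfies the triangle inequality. Hence
$$
\tau(x,z)\le\tau(x,y)+\frac{\mu(x)}{\mu(y)}\,\tau(y,z),
$$
so $\rightsquigarrow$ is transitive. It is reflexive because $\tau(x,x)=0$.

The *$\theta$-wells* are the closed classes of this preorder, that is, the nonempty sets $W$ such that $\{y:x\rightsquigarrow y\}=W$ for every $x\in W$. They are disjoint. Since $E$ is finite, every state leads under $\rightsquigarrow$ to at least one of them.

**Theorem 2.** *Assume (H). For every time scale $\theta$, the $\theta$-wells and the set $\Delta$ of remaining states form a partition that is metastable at scale $\theta$.*

## 2. Earlier proofs, and what is new

The proof in [1, §§4–7 and 10] estimates capacities by optimal paths, constructs and enlarges valleys, and treats the first level separately. It then propagates an eight-part hypothesis from each level to the next. The valley criterion and the convergence to a Markov chain are imported from [3].

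The simplest earlier proof that I know is by Landim and Xu [2], who removed reversibility and simplified parts of the argument. It is also recursive. It uses a cycle decomposition of the generator, a sector condition to compare capacities with reversible ones, and collapsed chains. It too imports the convergence theorem, from the martingale approach of [3, 4]. Their hypothesis becomes (H) after dividing all rates by one of the largest order, which is only a change of time unit.

Related work also proceeds level by level. It includes the effective chains of Betz and Le Roux [5], the metastable distributions of Freidlin and Koralov [6], and the results of [7, 8, 9].

To my knowledge, the description (2) of the wells under (H) is new, as is the resulting proof. Theorem 1 itself, with or without reversibility, is not. The proof is simpler in three respects.

1. **There is no induction over levels.** Theorem 2 treats each scale on its own. The recursion (Q1) is derived afterwards.
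2. **There is no theory of valleys and no variational estimate of capacities.** Three elementary facts about round trips (Lemma 3) replace them.
3. **No metastability theorem is imported.** We use only textbook facts about finite Markov chains and convergence in law.

Several ingredients are borrowed. Lemma 3(a) is the classical commute-time identity [10, §2.2], which was used for perturbed chains in [5]. The state elimination in Lemma 4 is the argument of [1, 2]. The approximate ultrametricity of inverse capacities, which corresponds to our triangle inequality, is a basic tool of Bovier, Eckhoff, Gayrard and Klein [11]. Showing that the solution of a resolvent equation is nearly constant on wells is the theme of [12].

Finally, (2) is modelled on the energy-landscape picture of [13]. For Metropolis dynamics at inverse temperature $N$, with $\theta=e^{aN}$, it says that $y$ is no higher than $x$ and can be reached from $x$ by climbing less than $a$.

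## 3. Two lemmas

The first lemma concerns a single chain, with $N$ fixed.

**Lemma 3.** *Let $x\ne y$.*

(a) *We have*
$$
\tau(x,y)=\mathbf E_x\int_0^{T_y}\mathbf 1\{\eta_t=x\}\,dt=\frac1{R^{\{x,y\}}(x,y)} .
$$
*From any starting point, the mean time spent at $x$ before $T_y$ is at most $\tau(x,y)$.*

(b) *If $x,y\in F$, then $R^F(x,y)\le1/\tau(x,y)$.*

(c) *If $x\in A\subset F$ and $y\in F\setminus A$, then $\Phi^F(A,F\setminus A)\ge\mu(x)/\tau(x,y)$.*

*Proof.* Start at $x$ and cut the path into successive round trips from $x$ to $y$ and back. They are i.i.d., with mean duration $D(x,y)$.

(a) The long-run fraction of time spent at $x$ is $\mu(x)$. By the law of large numbers, the mean time spent at $x$ in one round trip is therefore $\mu(x)D(x,y)$. All this time is spent before $T_y$, and it forms one holding time at $x$ of the trace on $\{x,y\}$. The last assertion follows from the strong Markov property at $T_x$.

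(b) The event $\{\eta_{T_F}=y\}$ is contained in $\{T_y<T_x\}$. So (1) gives $R^F(x,y)\le R^{\{x,y\}}(x,y)$.

(c) Each round trip contains a jump of $\eta^F$ from $A$ to $F\setminus A$. In the long run, per unit of time of $\eta$, there are $\Phi^F(A,F\setminus A)$ such jumps and $1/D(x,y)=\mu(x)/\tau(x,y)$ round trips. ∎

Let $\mathcal S$ be the set of positive sequences that are asymptotic to a positive constant times a monomial. By (H), every element of $\mathcal S$ has a limit in $[0,\infty]$.

**Lemma 4.** *The set $\mathcal S$ is closed under products, quotients and sums. For $x\neq y$ it contains $\tau(x,y)$, $\mu(x)$, and every $R^F(x,y)$ that is not identically zero.*

*Proof.* Products and quotients are clear. Given $a,b\in\mathcal S$, we may assume that $a/b\to c<\infty$. Then $a+b\sim(1+c)b$, so $a+b\in\mathcal S$.

Formula (1), applied to the chain $\eta^F$, gives
$$
R^{F\setminus\{w\}}(x,y)=R^F(x,y)+\frac{R^F(x,w)\,R^F(w,y)}{\sum_{z\in F\setminus\{w\}}R^F(w,z)} .
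$$
Deleting states one at a time shows that all trace rates lie in $\mathcal S\cup\{0\}$. Then $\tau(x,y)\in\mathcal S$ by Lemma 3(a). Finally, $\mu(x)\in\mathcal S$ because $1/\mu(x)=1+\sum_{y\ne x}\tau(y,x)/\tau(x,y)$. ∎

In particular, every element of $\mathcal S$ is a time scale, and any $a,b\in\mathcal S$ satisfy exactly one of $a\prec b$, $a\approx b$, $a\succ b$.

## 4. One time scale: proof of Theorem 2

Fix a time scale $\theta$. Let $W_1,\dots,W_\nu$ be the $\theta$-wells, let $F$ be their union, and let $\Delta=E\setminus F$. We need three consequences of the definition.

- **(W1)** If $x,y$ lie in the same well, then $\mu(x)\approx\mu(y)$ and $\tau(x,y)\prec\theta$.
- **(W2)** If $x,y$ lie in different wells, then $\tau(x,y)\succeq\theta$.
- **(W3)** If $z\in\Delta$, there is $y\in F$ with $z\rightsquigarrow y$ and $\mu(z)\prec\mu(y)$.

Property (W1) is immediate. For (W2), name the two states so that $\mu(x)\preceq\mu(y)$. Since $x\rightsquigarrow y$ fails, $\theta\preceq\tau(x,y)\preceq\tau(y,x)$. For (W3), take $y\in F$ with $z\rightsquigarrow y$. If $\mu(z)\approx\mu(y)$, then $\tau(y,z)\approx\tau(z,y)\prec\theta$. This gives $y\rightsquigarrow z$ and so $z\in F$, a contradiction.

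**Proof of (P3) and (P4).** By (W1) and Lemma 4, $\mu(x)/\mu(W_i)$ has a positive limit for $x\in W_i$. This gives (P3).

For $x,y$ in different wells, write
$$
\theta R^F(x,y)=\frac{\theta}{\tau(x,y)}\cdot\tau(x,y)R^F(x,y). \tag{3}
$$
The first factor has a finite limit by (W2). The second lies in $\mathcal S\cup\{0\}$ and is at most $1$ by Lemma 3(b), so it also has a finite limit. Multiplying by $\mu(x)/\mu(W_i)$ and summing over $x\in W_i$, $y\in W_j$ proves (P4).

Let $\xi_t=\eta^F_{t\theta}$, and let $\sigma$ be the first time $\xi$ changes well. Since (3) is bounded, the rate at which $\xi$ leaves its current well is at most a constant $C$, uniformly in the state and in $N$. Thus
$$
\mathbf P_x[\sigma\le\delta]\le C\delta,\qquad x\in F,\ \delta>0. \tag{4}
$$

**Proof of (P7).** Let $z\in\Delta$, and take $y$ as in (W3). Invariance of $\mu$ gives $\mu(y)\mathbf P_y[\eta_s=z]\le\mu(z)$ for all $s$. Split the path at $T_y$ and use Lemma 3(a). For every $x\in E$,
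$$
\mathbf E_x\int_0^{t\theta}\mathbf 1\{\eta_s=z\}\,ds\le\tau(z,y)+t\theta\,\frac{\mu(z)}{\mu(y)}=o(\theta).
$$
Sum over $z\in\Delta$ and divide by $\theta$.

**Proof of (P5).** Let $x,y\in W_i$, and start the chain at $y$. Taking the trace only deletes time. So on the event $\{T_x>\delta\theta,\ \sigma>\delta\}$, the chain $\eta$ visits neither $x$ nor another well during $[0,\delta\theta]$. On this event,
$$
\delta\theta\le\int_0^{T_x}\mathbf 1\{\eta_s\in W_i\}\,ds+\int_0^{\delta\theta}\mathbf 1\{\eta_s\in\Delta\}\,ds .
$$
The first integral has mean at most $\sum_{w\in W_i}\tau(w,x)=o(\theta)$, by Lemma 3(a) and (W1). The second has mean $o(\theta)$ by (P7). Markov's inequality and (4) give
$$
\limsup_N\mathbf P_y[T_x>\delta\theta]\le C\delta\qquad\text{for all }\delta>0.
$$
The left side is nonincreasing in $\delta$, so it is zero for every $\delta>0$.

**Proof of (P6).** We may assume $\nu\ge2$. Fix $i\ne j$ and $s>0$, and define $u:F\to[0,1]$ by
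$$
u(x)=\mathbf E_x\big[e^{-s\sigma};\ \xi_\sigma\in W_j\big]\quad\text{for }x\in W_i,\qquad u=0\quad\text{on }F\setminus W_i .
$$

*The function $u$ is asymptotically constant on $W_i$.* Let $x,y\in W_i$, and let $H\le T_x/\theta$ be the hitting time of $x$ by $\xi$. Apply the strong Markov property at $H$ on the event $G=\{H\le\delta,\ H<\sigma\}$. This gives
$$
|u(y)-u(x)|\le s\delta+\mathbf P_y[G^c]\le s\delta+\mathbf P_y[T_x>\delta\theta]+C\delta .
$$
By (P5), and since $\delta$ is arbitrary, $u(y)-u(x)\to0$.

*One average of $u$ is known exactly.* Let $L$ be the generator of $\xi$. Conditioning on the first jump gives
$$
Lu(x)=s\,u(x)-\theta\sum_{y\in W_j}R^F(x,y),\qquad x\in W_i .
$$
For $x\in F\setminus W_i$, we have directly $Lu(x)=\theta\sum_{y\in W_i}R^F(x,y)u(y)$. The invariance relation $\sum_{x\in F}\mu(x)Lu(x)=0$ therefore reads
$$
\sum_{y\in W_i}\Big(s\,\mu(y)+\theta\,\Phi^F(F\setminus W_i,\{y\})\Big)u(y)=\theta\,\Phi^F(W_i,W_j).
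$$
The weights on the left are positive. Since the flux into $W_i$ equals the flux out, they sum to $s\mu(W_i)+\theta\Phi^F(W_i,F\setminus W_i)$. Divide by this sum, and use (P4) and the asymptotic constancy of $u$. With $r(i)=\sum_{l\ne i}r(i,l)$, we obtain
$$
\mathbf E_x\big[e^{-s\sigma};\ \xi_\sigma\in W_j\big]\longrightarrow\frac{r(i,j)}{s+r(i)}\qquad\text{for all }x\in W_i,\ s>0. \tag{5}
$$

*Conclusion.* Suppose $r(i)>0$. By the continuity theorem for Laplace transforms, $(\sigma,\Psi(\xi_\sigma))$ converges in law to an exponential time of rate $r(i)$ and an independent index with law $r(i,\cdot)/r(i)$. If instead $r(i)=0$, summing (5) over $j$ shows that $\sigma\to\infty$ in probability.

These limits hold for each of the finitely many starting points in each well. Apply the strong Markov property of $\xi$ at its successive changes of well. It follows that the successive states and holding times of $\Psi(\xi)$ converge jointly in law to those of the chain with rates $r$, up to and including its first infinite holding time, if there is one.

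The limiting holding times are almost surely positive and have infinite sum. For step functions, convergence of states and holding times to such a limit implies Skorokhod convergence: match the jump times by a piecewise linear time change. This proves (P6), and Theorem 2. ∎

## 5. Comparing scales: proof of Theorem 1

**Lemma 5.** *Let $\theta\prec\theta'$ be time scales such that no pair $x,y$ satisfies $\theta\prec\tau(x,y)\prec\theta'$. Let $W_i$ and $r$ be the wells and limit rates at scale $\theta$. Then the $\theta'$-wells are exactly the sets $W_K=\bigcup_{i\in K}W_i$, where $K$ is a recurrent class of $r$. Moreover, $r(i,j)>0$ implies $\mu(W_i)\preceq\mu(W_j)$.*

*Proof.* Write $\rightsquigarrow$ and $\rightsquigarrow'$ for the two preorders. The first implies the second. The sets $F$ and $\Delta$ refer to the scale $\theta$.

Suppose $r(i,j)>0$. Then $R^F(x,y)\approx1/\theta$ for some $x\in W_i$ and $y\in W_j$. By Lemma 3(b) and (W2),
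$$
\tau(x,y)\preceq\theta\preceq\tau(y,x).
$$
Since $\tau(x,y)/\tau(y,x)=\mu(x)/\mu(y)$, we get $\mu(x)\preceq\mu(y)$, which proves the last assertion. We also get $x\rightsquigarrow'y$. By transitivity, this holds for all $x\in W_i$ and $y\in W_j$.

Consequently, any two states of a set $W_K$ lead to each other under $\rightsquigarrow'$, and so have masses of the same order. Also, every state of $E$ leads under $\rightsquigarrow'$ to some $W_K$. It therefore suffices to show that each $W_K$ is closed under $\rightsquigarrow'$.

Let $x\in W_K$. If $y\in F\setminus W_K$, then Lemma 3(c) gives
$$
\frac{\theta}{\tau(x,y)}\le\sum_{i\in K,\;j\notin K}\frac{\mu(W_i)}{\mu(x)}\cdot\frac{\theta\,\Phi^F(W_i,W_j)}{\mu(W_i)}\longrightarrow0,
$$
because $K$ is closed for $r$. So $\tau(x,y)\succ\theta$. By assumption this forces $\tau(x,y)\succeq\theta'$, and $x\rightsquigarrow'y$ fails.

Finally, suppose $x\rightsquigarrow'z$ for some $z\in\Delta$. By (W3) there is $y\in F$ with $x\rightsquigarrow'y$ and $\mu(x)\preceq\mu(z)\prec\mu(y)$. By the previous paragraph $y\in W_K$, so $\mu(y)\approx\mu(x)$. This is a contradiction. ∎

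**Proof of Theorem 1.** The rates are bounded, so Lemma 3(a) gives $\tau(x,y)\ge1/\sum_{z\neq x}R(x,z)\succeq1$ for $x\ne y$. Among the sequences $1$ and $\tau(x,y)$, $x\ne y$, choose one of each order of magnitude:
$$
1=t_0\prec t_1\prec\dots\prec t_m .
$$
Put $t_{m+1}=Nt_m$. By Lemma 4, all these sequences are time scales. Theorem 2 applies to each of them, and Lemma 5 applies to each consecutive pair.

At scale $t_0$, the wells are the singletons and the limit rates are $r_0$. At scale $t_{m+1}$, the relation $x\rightsquigarrow y$ just means $\mu(x)\preceq\mu(y)$, so there is a single well. If $r_0$ has only one recurrent class, take $M=1$ and $\theta(1)=t_{m+1}$. From now on, assume it has at least two.

By Lemma 5, the $t_{l+1}$-wells are the unions of $t_l$-wells over the recurrent classes of the limit chain at scale $t_l$. If all rates of that chain vanish, the wells do not change. Otherwise there are at least two $t_l$-wells, and there are strictly fewer $t_{l+1}$-wells.

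Let $\theta(1)\prec\dots\prec\theta(M)$ be those $t_l$, $1\le l\le m$, at which the limit rates do not all vanish. There are at least two wells at $t_1$ and only one at $t_{m+1}$, so $M\ge1$. The previous paragraph gives (P1), (P2) and (Q1). Theorem 2 gives (P3)–(P7).

It remains to prove (Q2). Its last assertion is part of Lemma 5. By (P4), $\theta(k)/d_i\to r_k(i)=\sum_{j\neq i}r_k(i,j)$, and hence
$$
\frac{\theta(k)}{\min_id_i}\longrightarrow\max_ir_k(i)\in(0,\infty).
$$
So $\min_id_i$ is a time scale with the same preorder as $\theta(k)$. We take it as $\theta(k)$, which only multiplies $r_k$ by a positive constant.

If $r_k(i)>0$, the convergence in law deduced from (5) gives
$$
\mathbf P_x[T_{W_j}=T_{F\setminus W_i}]=\mathbf P_x[\xi_\sigma\in W_j]\longrightarrow \frac{r_k(i,j)}{r_k(i)},\qquad x\in W_i .
$$
This is the formula for $r_k(i,j)$ in (Q2). If $r_k(i)=0$, both sides of that formula vanish. ∎

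**Remark.** No scale is missed. Let $\theta\succ1$ be any time scale whose limit rates do not all vanish. By (3), $\theta\approx\tau(x,y)$ for some pair $x,y$. So $\theta\approx t_l$ for some $1\le l\le m$. The limit rates at $t_l$ then do not all vanish either, and therefore $\theta\approx\theta(k)$ for some $k$.
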